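# Exact dark-state spaces and permanent trapping in multilevel cavity superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilevel atoms that decay collectively into the two polarization modes of a cavity have permutationally symmetric dark states. We determine their exact number, for any number of atoms and excitations, on every transition $F\to F\pm1$ and every half-integer transition $F\to F$. For $F\to F\pm1$ we also give a complete basis in closed form. For every dipole transition without single-atom dark states we find the largest excited fraction that can be stored. It never exceeds $1/2$, and it is $4/9$ on the $^{87}$Sr clock transition. We then prove, from the full master equation and at infinite time, that superradiant decay traps a macroscopic number of excitations. When the excited angular momentum is at least the ground one, the mean-field value of the trapped fraction is asymptotically exact below an explicit threshold. At higher excitation it can be wrong: some stable mean-field dark states are only metastable.

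## I. Introduction

A symmetric ensemble of two-level atoms radiates all of its energy into a common mode [1]. Piñeiro Orioli, Thompson and Rey showed that Zeeman degeneracy changes this [2]. Amplitudes from different internal transitions can cancel, so the symmetric manifold contains entangled excited states that do not radiate into the cavity. Their simulations and mean-field analysis indicate that superradiance can end in such states with a finite fraction of the atoms excited.

Using these states as a memory requires knowing how many there are, how many excitations they can hold, and when the trapping is permanent. Here we address these questions analytically, keeping both cavity polarizations.

### A. Background and summary

Reference [2] gives multiply excited dark states in closed form for the $1/2\to3/2$ transition when only one polarization is active. For larger level structures its evidence is numerical. Sundar *et al.* later described squeezing around mean-field dark states in a large-$N$ expansion [3]. Subradiance on degenerate transitions goes back to Crubellier and Pavolini [4]. In waveguide QED, Lee *et al.* found that the dark states of three equal ensembles with two decay channels are at most one third excited [5].

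The closest exact results come from invariant theory. Dark states form the common kernel of two commuting derivations of a polynomial ring. In general such a kernel need not even be finitely generated [6]. When the two coupling matrices are simultaneously diagonal and generic, Castravet and Tevelev found determinantal generators [7]. Sturmfels and Xu degenerated these to monomials and connected the count to the Verlinde formula [8]. We borrow both ideas, and the diagonal case of Appendix A is a version of their results. Related leading-term arguments for Hankel minors are due to Conca [9]. Atomic coupling matrices, however, are not simultaneously diagonalizable in any case of interest here.

Our contributions are the following.

- A single interlacing rule counts all symmetric dark states for $F\to F\pm1$ and half-integer $F\to F$. For $F\to F\pm1$ we construct a basis (Secs. III A and III B).
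- We find the exact maximal number of dark excitations at every atom number, including for integer $F\to F$ (Sec. III C).
- We bound the number of photons emitted over all time, at finite atom number and with arbitrary elastic cavity interactions. This proves macroscopic trapping (Sec. IV).
- Reference [2] expected stable mean-field dark states to approach quantum dark states for large ensembles. We prove that mean field gives the correct final population below a threshold, and we disprove the expectation in general (Sec. V).

The proofs are in the appendices.

## II. Multilevel atoms with two decay channels

### A. Master equation

We take $N$ atoms with ground levels $g_m$ and excited levels $e_m$, quantized along the cavity axis. Their angular momenta satisfy $F_e-F_g\in\{0,\pm1\}$, and we write the transition as $F_g\to F_e$. We assume $F_g\ge1/2$. This excludes only $0\to1$, where $e_0$ is already dark for one atom.

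The single-atom lowering operators for the two circular polarizations are

$$
d_R^-=\sum_m C_m^{+1}|g_m\rangle\langle e_{m+1}|,\qquad d_L^-=\sum_m C_m^{-1}|g_m\rangle\langle e_{m-1}|,
$$

with $C_m^{p}=\langle F_g,m;1,p|F_e,m+p\rangle$. Let $D_\alpha^-$, for $\alpha=R,L$, be the sum of $d_\alpha^-$ over the atoms. The model of Ref. [2] is

$$
\dot\rho=-i\chi[I,\rho]+\Gamma\sum_\alpha D_\alpha^-\rho D_\alpha^+-\frac\Gamma2\{I,\rho\},\qquad I=\sum_\alpha D_\alpha^+D_\alpha^- , \tag{1}
$$

with $\Gamma>0$. We work in the permutationally symmetric subspace. The dark space $\mathcal D_{N,k}$ consists of the vectors with $k$ excitations that are annihilated by both $D_R^-$ and $D_L^-$.

The excitation number $N_e$ obeys

$$
\frac{d}{dt}\langle N_e\rangle=-\Gamma\langle I\rangle. \tag{2}
$$

Hence $\langle I\rangle$ is integrable in time. Its derivative is bounded, so it tends to zero. All population therefore ends in $\bigoplus_{k\ge0}\mathcal D_{N,k}$.

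### B. Polynomial representation

Symmetric states are homogeneous polynomials of degree $N$ in Schwinger-boson creation operators $\tilde g_m,\tilde e_m$. The annihilation operators act as derivatives.

Every coefficient $C_m^{\pm1}$ that links two existing levels is nonzero. The links arrange the levels in two zigzag chains $A$ and $B$, whose populations $N_A,N_B$ are conserved [2]. The chains contain no loops, so we can solve $a'_{m\pm1}C_m^{\pm1}=a_m$ link by link for nonzero constants $a_m,a'_m$. In the variables $g_m=a_m\tilde g_m$ and $e_m=a'_m\tilde e_m$,

$$
D_R^-=\sum_m g_{m-1}\frac{\partial}{\partial e_m},\qquad D_L^-=\sum_m g_{m+1}\frac{\partial}{\partial e_m}. \tag{3}
$$

Variables of nonexistent levels are set to zero. The rescaling is not unitary, so we use it only to describe the dark space.

## III. Symmetric dark states

### A. Counting rule

Consider an occupation-number state with $k$ excited atoms and $N_g=N-k$ ground atoms. List its magnetic numbers in order: $p_1\le\dots\le p_{N_g}$ for the ground atoms and $q_1\le\dots\le q_k$ for the excited atoms. Put

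$$
h=N-2k,\qquad \sigma=F_g-F_e,\qquad b=1+\sigma\in\{0,1,2\}.
$$

We call the state *interlaced* if $h\ge0$ and

$$
p_r+b\;\le\;q_r\;\le\;p_{r+h}-b\qquad(r=1,\dots,k). \tag{4}
$$

**Theorem 1.** *Let $F_e=F_g\pm1$, or let $F_e=F_g$ be half-integer. For all $N$ and $k$, the dimension of $\mathcal D_{N,k}$ equals the number of interlaced states with $N$ atoms and $k$ excitations.*

Two examples follow directly from Eq. (4):

$$
\begin{aligned}
1/2\to3/2:&\quad \dim\mathcal D_{N,k}=(k+1)(N-2k+1), && 2k\le N,\\
2\to1:&\quad \dim\mathcal D_{N,k}=\binom{N-3k+4}{4}, && 3k\le N.
\end{aligned}
$$

Both dimensions vanish outside the stated ranges. In the first case, the single-polarization family of Ref. [2] supplies $N-2k+1$ of the states.

### B. A complete basis for $F\to F\pm1$

A *word* is a sequence $\mathbf m=(m_0,\dots,m_{2j})$ of ground-manifold magnetic numbers with $m_{r+1}-m_r\ge b$. The numbers $c_r=m_r-\sigma r$ are then strictly increasing. Define

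$$
\Phi_{\mathbf m}=\det\Big[x^{(r)}_{\,c_s+\sigma r}\Big]_{r,s=0}^{2j},\qquad
x^{(r)}=\begin{cases}g,& r\text{ even},\\ e,& r\text{ odd}.\end{cases} \tag{5}
$$

This state has $2j+1$ atoms and $j$ excitations. It is dark because each operator in Eq. (3) turns an excited row into one of the two adjacent ground rows.

For $F_e=F_g+1$ there are also dark pairs,

$$
u_p=\sum_{j\in\mathbb Z}(-1)^j\,e_{p+j}\,g_{p-j},\qquad |p|\le F_g. \tag{6}
$$

The terms of $D_R^-u_p$ cancel under $j\mapsto1-j$, and those of $D_L^-u_p$ cancel under $j\mapsto-1-j$. Products of dark polynomials are dark by the Leibniz rule.

An interlaced state with $h\ge1$ splits into the $h$ words

$$
(p_i,\,q_i,\,p_{i+h},\,q_{i+h},\,p_{i+2h},\dots),\qquad i=1,\dots,h, \tag{7}
$$

each of which ends on a $p$. We assign to it the product of the corresponding determinants. An interlaced state with $h=0$ must have $b=0$ and $p_r=q_r$. We assign to it $\prod_r u_{p_r}$.

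**Theorem 2.** *For $F_e=F_g\pm1$, these products form a basis of $\mathcal D_{N,k}$.*

### C. Maximal excitation

**Corollary 1.** *The space $\mathcal D_{N,k}$ is nonzero exactly for $0\le k\le k_{\max}$, where*

$$
k_{\max}=\begin{cases}\lfloor N/2\rfloor, & F_e=F_g+1,\text{ or } F_e=F_g\text{ integer},\\[4pt]
\Big\lfloor \dfrac{JN}{2J+1}\Big\rfloor\ \text{ with } J=\lfloor F_g/b\rfloor, & \text{otherwise.}\end{cases} \tag{8}
$$

*Every symmetric initial state therefore satisfies $\langle N_e\rangle_{t\to\infty}\le k_{\max}$.*

Excited dark states thus exist on all transitions except $1/2\to1/2$, $1\to0$ and $3/2\to1/2$, and three atoms always suffice. This proves the numerical finding of Ref. [2] that eight or more levels always support them.

## IV. Permanent trapping under collective decay

We now show that the dynamics populates these states. For a unit vector $\epsilon\in\mathbb C^2$, let $d_\epsilon^+=\sum_\alpha\epsilon_\alpha d_\alpha^+$. Define the single-atom constant

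$$
\lambda=\frac12\min_{\epsilon,\phi_A,\phi_B}\Big(\|d_\epsilon^+\phi_A\|^2+\|d_\epsilon^+\phi_B\|^2\Big), \tag{9}
$$

where $\phi_A$ and $\phi_B$ range over normalized ground states of the two chains.

**Theorem 3.** *Let $F_e\ge F_g$. Then $\lambda>0$. Suppose the initial state is supported on $N_A,N_B\ge M$ and $N_e\le K$, with*

$$
\Delta=2\lambda(M-K)-K-2F_e-1>0 .
$$

*Then, for every $\chi$,*

$$
\langle I\rangle_t\le\langle I\rangle_0\,e^{-\Gamma\Delta t},\qquad
\langle N_e\rangle_0-\langle N_e\rangle_\infty\le\frac{\langle I\rangle_0}{\Delta}. \tag{10}
$$

Consider a product state $\psi^{\otimes N}$. Let $n$ be its excited fraction and $w$ the smaller of its two chain fractions. Then $\Delta$ can be chosen of order $N$ whenever

$$
n<n_c=\frac{2\lambda w}{1+2\lambda}. \tag{11}
$$

**Corollary 2.** *Let $F_e\ge F_g$ and $n<n_c$, and suppose $\langle\psi|d_\alpha^-|\psi\rangle=0$ for both polarizations. The mean number of photons emitted over all time obeys*

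$$
\limsup_{N\to\infty}\big(\langle N_e\rangle_0-\langle N_e\rangle_\infty\big)\le\frac{n}{(1+2\lambda)(n_c-n)}. \tag{12}
$$

Such states exist for every transition with $F_e\ge F_g$ except $1/2\to1/2$. To build one, take a ground state $\phi$ with weight in both chains. Add a small excited component orthogonal to $d_R^+\phi$ and $d_L^+\phi$, which is possible because there are at least three excited levels.

The ensemble then keeps $nN-O(1)$ excitations forever. Its limiting states are entangled, since a separable state with excitations cannot be dark [2, App. D]. The loss of only $O(1)$ photons was previously seen for a six-level example in a cumulant approximation [2].

## V. Mean-field versus quantum dark states

Mean-field theory takes $N\to\infty$ at fixed $\tau=N\Gamma t$ and fixed $\chi/\Gamma$. In that limit it is exact in the following sense [10, 11]. For a product initial state and any Hermitian collective one-body operator $X$,

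$$
\big\langle (X/N-x(\tau))^2\big\rangle\to0, \tag{13}
$$

where $x(\tau)$ is the mean-field value. This does not determine the steady state, for which $t\to\infty$ must be taken first.

### A. Agreement below the threshold

**Corollary 3.** *Let $F_e\ge F_g$. Suppose the mean-field excited fraction, starting from $\psi$, tends to a value $n_*<n_c$. Then the exact evolution of $\psi^{\otimes N}$ satisfies*

$$
\lim_{N\to\infty}\ \lim_{t\to\infty}\ \langle N_e\rangle/N=n_* .
$$

The initial state may be bright and highly excited.

For $1/2\to3/2$, the two terms in Eq. (9) are $|\epsilon_R|^2+|\epsilon_L|^2/3$ and $|\epsilon_R|^2/3+|\epsilon_L|^2$, so $\lambda=2/3$. The six-level protocol of Ref. [2] has $w=1/2$ and hence $n_c=2/7$. Every plateau below $2/7$ predicted there is therefore the true large-$N$ steady-state population. This includes the plateau at $n_*\approx0.09$. The one near $0.46$ lies outside our bound.

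### B. Failure at high excitation

On the same transition, set $\chi=0$ and take

$$
\psi=\sqrt p\,|g_{1/2}\rangle+\sqrt{1-p}\,|e_{1/2}\rangle,\qquad \tfrac14<p<\tfrac12. \tag{14}
$$

Both mean dipoles vanish, so $\psi$ is stationary in mean field. The mean-field dipoles obey

$$
\partial_\tau\langle d_\alpha^-\rangle=-\tfrac12\sum_\beta\langle[d_\alpha^-,d_\beta^+]\rangle\langle d_\beta^-\rangle .
$$

For the state (14), the commutator matrix in the $(R,L)$ basis is $\mathrm{diag}\big((4p-1)/3,\;p/3\big)$. It is positive definite, so $\psi$ is stable against decay in every polarization. In particular, both potential curvatures used as the stability test in Ref. [2] are positive.

The excited fraction, however, is $1-p>1/2$. By Corollary 1 and the binomial tail bound, the weight of $\psi^{\otimes N}$ in the entire dark space is exponentially small in $N$. Moreover,

$$
\lim_{\tau\to\infty}\lim_{N\to\infty}\frac{\langle N_e\rangle}{N}=1-p>\frac12\ge\limsup_{N\to\infty}\lim_{t\to\infty}\frac{\langle N_e\rangle}{N}.
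$$

This disproves the general expectation stated in Ref. [2, App. I]. The state survives for a time that diverges in units of $1/(N\Gamma)$, but it eventually emits a macroscopic number of photons.

## VI. Consequences for experiments

Equation (8) gives the following storage limits.

| Transition | Example | $k_{\max}/N$ at large $N$ |
|---|---|---|
| $1/2\to3/2$ | $^{171}$Yb, $^3P_1$ | $1/2$ |
| $3/2\to3/2$ | eight-level model of Ref. [2] | $1/3$ |
| $5/2\to5/2$ | $^{173}$Yb, $^3P_0$ | $2/5$ |
| $9/2\to7/2$ | $^{87}$Sr, $^3P_1$ | $2/5$ |
| $9/2\to9/2$ | $^{87}$Sr, $^3P_0$ | $4/9$ |
| $9/2\to11/2$ | $^{87}$Sr, $^3P_1$ | $1/2$ |

These limits bear on an existing proposal. Reference [3] generates squeezing on $1/2\to3/2$ at the mean-field dark point $(\theta,\beta)=(2.41\pi,\,0.411\pi)$, in its notation. The excited fraction there is

$$
\cos^2\frac\beta2\,\sin^2\frac{\theta}{2\sqrt3}+\sin^2\frac\beta2\,\sin^2\frac\theta2\approx0.56 .
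$$

That working point is therefore metastable even in the ideal model (1). This does not affect its predictions at fixed $N\Gamma t$ and large $N$. In practice, free-space emission, which Eq. (1) omits, also limits the lifetime of the exact dark states.

## VII. Conclusion and outlook

The symmetric dark states of multilevel atoms are counted by an interlacing rule that depends only on the two angular momenta. The excited fraction they can store has a sharp ceiling. Below an explicit threshold, superradiance fills them permanently and to the level predicted by mean field. Above the ceiling, no mean-field dark state can survive, however stable it appears.

Several questions remain open. For integer $F\to F$ we have found $k_{\max}$ but not the dimension of the dark space. For half-integer $F\to F$ we have the dimension but no closed-form basis. The trapping theorem does not cover $F\to F-1$, and we do not claim that its threshold is optimal. We have also not determined the lifetime of metastable states such as (14).

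## Appendix A: Proof of the counting rule and the basis

Let $P(N_g,k)$ be the polynomials of degree $N_g$ in the $g$'s and degree $k$ in the $e$'s. For $0<\eta<1$, let $\mathcal K_\eta\subset P(N_g,k)$ be the common kernel of

$$
S_\eta=\sum_m\eta^{m}g_{m-\sigma}\frac\partial{\partial e_m},\qquad T_\eta=\sum_m\eta^{-m}g_{m+\sigma}\frac\partial{\partial e_m}.
$$

For $\sigma=\pm1$, multiply each variable of index $m$ by $\eta^{-\sigma m^2/2}$. In the new variables, $S_\eta$ and $T_\eta$ are the two operators (3) times $\eta^{\sigma/2}$. This substitution therefore maps $\mathcal D_{N,k}$ isomorphically onto $\mathcal K_\eta$. For $\sigma=0$ and half-integer $F_g$, Appendix B shows that $\dim\mathcal K_\eta=\dim\mathcal D_{N,k}$. In all three cases we may compute the dimension as $\eta\to0$.

### 1. Lower bound

For a word $\mathbf m$, set

$$
\Phi^\eta_{\mathbf m}=\det\big[\eta^{-rc_s}\,x^{(r)}_{c_s+\sigma r}\big]_{r,s=0}^{2j}.
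$$

For odd $r$, the operator $S_\eta$ sends row $r$ to $\eta^{\sigma r}$ times row $r-1$. The operator $T_\eta$ sends it to $\eta^{-\sigma r}$ times row $r+1$.

These relations are unaffected by the edges of the level scheme. For $\sigma\ge0$, every entry is an existing level. For $\sigma=-1$, a nonexistent $e_m$ has $|m|\ge F_g+2$, so $g_{m\pm1}$ vanish as well. Both operators therefore annihilate $\Phi^\eta_{\mathbf m}$.

The term of a permutation $\pi$ carries the factor $\eta^{-\sum_r rc_{\pi(r)}}$. Since the $c_r$ increase strictly, only the identity maximizes $\sum_r rc_{\pi(r)}$. After division by this largest factor,

$$
\Phi^\eta_{\mathbf m}\longrightarrow g_{m_0}e_{m_1}g_{m_2}\cdots g_{m_{2j}}\qquad(\eta\to0).
$$

For $\sigma=\pm1$, $\Phi^\eta_{\mathbf m}$ is the image of $\Phi_{\mathbf m}$ under the substitution above, up to row and column factors. For $\sigma=-1$, the image of $u_p$ is proportional to $\sum_j(-1)^j\eta^{j^2}e_{p+j}g_{p-j}$, which tends to $e_pg_p$.

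Form the products specified in Sec. III B. Each lies in $\mathcal K_\eta$ and, once normalized, tends to the monomial of its own interlaced state. They are therefore linearly independent for small $\eta$. This gives the lower bound in Theorem 1 and the independence in Theorem 2.

### 2. Upper bound

**Lemma A.** *Let $S=\sum_{i=1}^n\kappa_i\,g_i\,\partial/\partial e_i$ with all $\kappa_i\neq0$, and let $\kappa_{i+1}/\kappa_i\to0$ for each $i$. The kernel of $S$ in $P(N_g,k)$ is zero if $k>N_g$. Otherwise it converges to the span of the monomials whose ordered indices obey $p_r<q_r$ for all $r\le k$.*

*Proof.* After rescaling the $e_i$, $S$ is the lowering operator of an $\mathfrak{sl}_2$ action. Its kernel is therefore zero for $k>N_g$. Otherwise it has dimension $\dim P(N_g,k)-\dim P(N_g+1,k-1)$.

By the Jacobi–Trudi identity [12], this is the number of semistandard tableaux with rows $(p_r)$ and $(q_r)$, which are the stated monomials. Each such monomial is the limit of the kernel element

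$$
\prod_{r\le k}\Big(g_{p_r}e_{q_r}-\frac{\kappa_{q_r}}{\kappa_{p_r}}\,e_{p_r}g_{q_r}\Big)\prod_{r>k}g_{p_r}.
$$

The dimensions agree, so the subspaces converge. ∎

Apply the lemma to $S_\eta$, with the pairs $(g_{m-\sigma},e_m)$ ordered by increasing $m$. Apply it to $T_\eta$, with the pairs $(g_{m+\sigma},e_m)$ ordered by decreasing $m$. Unpaired variables are spectators. They come last in the relevant order and so do not change the ranks of the others.

Choose a sequence $\eta\to0$ along which $\mathcal K_\eta$ converges in the Grassmannian. The limit lies in both limiting kernels. It is thus contained in the span of the monomials for which

1. $p_r$ exists and $p_r+b\le q_r$ whenever $e_{q_r}$ is paired in $S_\eta$;
2. $p_{r+h}$ exists and $q_r\le p_{r+h}-b$ whenever $e_{q_r}$ is paired in $T_\eta$.

For $\sigma\ge0$ every excited level is paired in both operators, so these monomials are interlaced.

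For $\sigma=-1$, write $F=F_g$. The levels unpaired in $S_\eta$ are $e_F$ and $e_{F+1}$. Both are paired in $T_\eta$, because $F\ge1/2$. Condition 2 then excludes $e_{F+1}$ and requires at least as many atoms in $g_F$ as in $e_F$. Condition 1 requires at least as many ground atoms as excited atoms among those with $m<F$. Hence $h\ge0$. The remaining inequalities $p_r\le q_r=F$ hold trivially. The mirror argument treats $e_{-F}$ and $e_{-F-1}$.

The monomials are therefore interlaced in every case. This proves Theorems 1 and 2. ∎

### 3. Proof of Corollary 1

For $b=0$, every $k\le N/2$ occurs: take all $p_r$ and $q_r$ equal.

For $b\ge1$ in the cases of Theorem 1, a word with $j$ excitations spans at least $2jb$. This cannot exceed $2F_g$, so $j\le J$. The decomposition (7) gives $k\le Jh$, which is Eq. (8). Conversely, if $k\le Jh$, then

$$
p_r=-F_g+2b(\lceil r/h\rceil-1),\qquad q_r=p_r+b
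$$

defines an interlaced state.

For integer $F\to F$, Eq. (3) identifies the dark states with those $F\to F+1$ dark states that do not contain $e_{\pm(F+1)}$. Hence $k\le N/2$. The pair $u_0$ does not contain these two variables, so $u_0^k\,g_0^{N-2k}$ realizes every such $k$. ∎

## Appendix B: Half-integer $F\to F$ transitions

Call an $n\times n$ matrix $Z$ *cyclic* if each of its eigenspaces is one-dimensional. Such a matrix has finitely many invariant subspaces.

**Lemma B.** *Let $g,e\in\mathbb C^n$. The space of polynomials in $P(N_g,k)$ invariant under all maps $e\mapsto e+(x+yZ)g$, with $x,y\in\mathbb C$, has the same dimension for every cyclic $Z$.*

We first explain why this is what Appendix A needs. Set $n=2F+1$, and regard $xD_R^-+yD_L^-$ as a linear map from excited to ground variables. For half-integer $F$ it is square and bidiagonal on each chain, with diagonal $x$ on one chain and $y$ on the other. It is therefore invertible for $xy\ne0$, and it has corank one when exactly one of $x,y$ vanishes.

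Take $(D_R^-+D_L^-)e_i$ as new ground variables $g_i$. Then

$$
D_R^-+D_L^-=\sum_ig_i\frac{\partial}{\partial e_i},\qquad D_L^-=\sum_i(Zg)_i\frac{\partial}{\partial e_i},
$$

and $Z$ is cyclic by the corank statement. The pair $S_\eta,T_\eta$ with $\sigma=0$ has the same form, with the cyclic matrix $Z=\mathrm{diag}(\eta^{-2m})$. The lemma gives $\dim\mathcal D_{N,k}=\dim\mathcal K_\eta$.

*Proof of Lemma B.* We express the invariants as semi-invariants of a reductive group on a complete intersection. Their number is then an Euler characteristic that does not involve $Z$. The open-orbit step is standard in the theory of quiver semi-invariants [13].

**Step 1: an open orbit.** Choose $\nu=2s+1\ge n^2$ with $s\ge1$. Let $\Pi_j$ be the polynomials in $z$ of degree at most $j$. Set

$$
V_1=\Pi_s\oplus\Pi_{s-1},\qquad V_2=\Pi_{s+1}\oplus\Pi_s,
$$

of dimensions $\nu$ and $\nu+2$. The group $G=GL(V_1)\times GL(V_2)$ acts on the space $X$ of pairs $\varphi=(\varphi_0,\varphi_1)$ of linear maps $V_1\to V_2$. Let $\varphi^*$ be the pair formed by inclusion and multiplication by $z$.

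An element of the stabilizer $H$ of $\varphi^*$ commutes with multiplication by $z$. The degree bounds force it to act as

$$
(1,0)\mapsto(\mu,0),\qquad(0,1)\mapsto(x+yz,\mu').
$$

Thus $\dim H=4$. The orbit $O=G\varphi^*$ has dimension $\nu^2+(\nu+2)^2-4=\dim X$, so it is open.

The determinants of this element on $V_1$ and $V_2$ are $\mu^{s+1}\mu'^{\,s}$ and $\mu^{s+2}\mu'^{\,s+1}$. Since $(s+1)^2-s(s+2)=1$, the characters of $G$ restrict bijectively to the characters $\mu^i\mu'^{\,j}$ of $H$.

It follows that $X\setminus O$ has codimension at least two. Indeed, a hypersurface component would be the zero set of a semi-invariant polynomial that is nonzero at $\varphi^*$. Its character would be trivial on $H$, hence on $G$. The polynomial would then be constant, a contradiction.

**Step 2: the auxiliary scheme.** Define $Y_Z\subset X\times\mathrm{Hom}(V_2,\mathbb C^n)$ by the $n\nu$ equations

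$$
Zv\varphi_0=v\varphi_1. \tag{B1}
$$

Over $\varphi^*$, the solutions are $v(f_1,f_2)=f_1(Z)g+f_2(Z)e$ with arbitrary $g,e\in\mathbb C^n$. Thus $Y_Z|_O$ is a homogeneous vector bundle of rank $2n$. Composing $v$ with an element of $H$ gives

$$
g\mapsto\mu g,\qquad e\mapsto\mu'e+(x+yZ)g .
$$

The polynomials in the lemma therefore correspond bijectively to the regular functions on $Y_Z|_O$ that transform by one character $\xi$ of $G$. This character depends on $N_g$ and $k$ but not on $Z$.

**Step 3: the rest of $Y_Z$ has codimension at least two.** The fiber over $\varphi$ has dimension $2n+c(\varphi)$, where $c(\varphi)$ is the dimension of the cokernel of the linear system (B1). By trace duality, $c(\varphi)$ is the dimension of the space of maps $\omega:\mathbb C^n\to V_1$ with

$$
\varphi_0\,\omega Z=\varphi_1\,\omega. \tag{B2}
$$

Let $\Sigma$ be the set of solutions $(\varphi,\omega)$ with $\omega\ne0$. Let $W$ be the row space of $\omega$, and put $r=\dim W$ and $r'=\dim(W+WZ)$. For a given $W$, the maps $\omega$ form a family of dimension $\nu r$. For a given $\omega$, Eq. (B2) imposes $(\nu+2)r'$ independent linear conditions on $\varphi$. There are two cases.

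- If $r'=r$, then $W$ is one of finitely many invariant subspaces. This part of $\Sigma$ has dimension $\dim X-2r$.
- If $r'>r$, this part has dimension at most $\dim X+r(n-r)-\nu-2r-2$.

Since $\nu\ge n^2$, we obtain $\dim\Sigma\le\dim X-2$. The part of $Y_Z$ over $\{c>0\}$ has dimension at most $\dim\Sigma+2n$. By Step 1, the part over $\{c=0\}\setminus O$ has dimension at most $\dim X-2+2n$.

Hence $\dim Y_Z=\dim X+2n$, so $Y_Z$ is a complete intersection. The complement of $Y_Z|_O$ has codimension at least two. Complete intersections are Cohen–Macaulay, so every regular function on $Y_Z|_O$ extends uniquely to $Y_Z$ [14].

**Step 4: counting.** The equations (B1) form a regular sequence. Their Koszul complex is therefore a $G$-equivariant resolution of the coordinate ring of $Y_Z$ [14]. Its terms are $\Lambda^iE\otimes\mathcal R$. Here $\mathcal R$ is the polynomial ring in $(\varphi,v)$, and $E$ is the span of the equations, which is isomorphic to $n$ copies of $V_1$.

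As representations of $G$, these terms do not depend on $Z$. Their $\xi$-components are finite-dimensional, because the two scalar subgroups of $G$ fix the degrees in $\varphi$ and $v$. Taking $\xi$-components is exact, since $G$ is reductive. The dimension in the lemma is therefore

$$
\sum_i(-1)^i\dim(\Lambda^iE\otimes\mathcal R)_\xi ,
$$

which is independent of $Z$. ∎

## Appendix C: Proof of permanent trapping

### 1. Positivity of $\lambda$

Let $F_e\ge F_g$. Every ground level $g_m$ in the chain containing $e_{F_e}$ has an upper neighbor $e_{m+1}$. Let $\phi$ be a nonzero ground state of this chain, and let $m$ be its highest occupied index. If $\epsilon_R\ne0$, then $d_\epsilon^+\phi$ has a nonzero component on $e_{m+1}$.

If $\epsilon_L\neq0$, the mirror argument applies to the chain containing $e_{-F_e}$. The expression in Eq. (9) thus never vanishes, and compactness gives $\lambda>0$.

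### 2. Decay of the intensity

The Hamiltonian in Eq. (1) commutes with $I$. Using $[D_R^-,D_L^-]=0$, we find

$$
\frac{d}{dt}\langle I\rangle=\Gamma\Big\langle\sum_\alpha D_\alpha^+ID_\alpha^--I^2\Big\rangle
=-\Gamma\sum_{\alpha,\beta}\big\langle D_\alpha^+\,Q_{\alpha\beta}\,D_\beta^-\big\rangle, \tag{C1}
$$

where $Q_{\alpha\beta}=[D_\alpha^-,D_\beta^+]$. The subspace $\mathcal H$ with $N_A,N_B\ge M$ and $N_e\le K$ is preserved by the evolution and by both $D_\alpha^-$. It suffices to show that $Q\ge\Delta$ as an operator on $\mathbb C^2\otimes\mathcal H$.

Divide the levels into four groups $a$: the ground and the excited levels of each chain. Let group $a$ contain $l_a$ levels and $n_a$ atoms. Each $Q_{\alpha\beta}$ is a one-body operator that conserves all four $n_a$, so we may fix them.

We use the diagonal coherent-state representation, familiar from Ref. [15] in the spin case. For $n$ bosons in $l$ levels, any one-body operator satisfies

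$$
\sum_{i=1}^n o_i=\int d\mu(\phi)\,\big[(n+l)\langle\phi|o|\phi\rangle-\mathrm{tr}\,o\big]\,(|\phi\rangle\langle\phi|)^{\otimes n}. \tag{C2}
$$

Here $d\mu$ is the invariant measure for which the projectors resolve the identity. To obtain Eq. (C2), write $a_i^\dagger a_j=a_ja_i^\dagger-\delta_{ij}$ and insert the $(n+1)$-boson resolution of the identity between $a_j$ and $a_i^\dagger$.

Apply Eq. (C2) to all four groups. The trace terms cancel, because $[d_\alpha^-,d_\beta^+]$ is traceless. Then $Q$ is an integral of $2\times2$ matrices $q$ against positive operators that resolve the identity, with

$$
\epsilon^\dagger q\,\epsilon=\sum_{a\ \rm ground}(n_a+l_a)\|d_\epsilon^+\phi_a\|^2-\sum_{a\ \rm excited}(n_a+l_a)\|d_\epsilon^-\phi_a\|^2 .
$$

Each ground group holds at least $M-K$ atoms, so the first sum is at least $2\lambda(M-K)$. The normalization of the Clebsch–Gordan coefficients gives $\sum_\alpha d_\alpha^+d_\alpha^-\le1$, and hence $\|d_\epsilon^-\|\le1$. The second sum is therefore at most $K+2F_e+1$. Thus $Q\ge\Delta$.

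Equation (C1) now gives $d\langle I\rangle/dt\le-\Gamma\Delta\langle I\rangle$. Integrating this inequality and then Eq. (2) proves Theorem 3. ∎

### 3. Product initial states

Equation (1) is covariant under the phase rotations generated by $N_e$ and $N_A$. The observables $N_e$ and $I$ are invariant under them. We may therefore discard coherences between sectors of different $(N_e,N_A)$.

Suppose that at some time $N_e/N$ is concentrated at a value $n<n_c$. Take $M=(w-\delta)N$ and $K=(n+\delta)N$ with small $\delta>0$. Then

$$
\Delta/N=(1+2\lambda)(n_c-n)-O(\delta)-O(1/N).
$$

Let $P_{\rm out}$ be the probability of the sectors outside $\mathcal H$. Apply Theorem 3 to the part of the state inside $\mathcal H$, and bound the later emission of the remainder by $N$ photons. This gives

$$
0\le\langle N_e\rangle-\langle N_e\rangle_\infty\le\langle I\rangle/\Delta+NP_{\rm out}. \tag{C3}
$$

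*Corollary 2.* Use Eq. (C3) at $t=0$. The mean dipoles vanish, so $\langle I\rangle=N\sum_\alpha\langle d_\alpha^+d_\alpha^-\rangle\le Nn$. Both $N_e$ and $N_A$ are binomially distributed, so $P_{\rm out}$ is exponentially small. Taking $N\to\infty$ and then $\delta\to0$ gives Eq. (12). ∎

*Corollary 3.* The mean-field excited fraction obeys $dn/d\tau=-f(\tau)$, where $f=\sum_\alpha|\langle d_\alpha^-\rangle|^2$. Since $f$ is integrable, there are times $\tau_j\to\infty$ with $f(\tau_j)\to0$ and $n(\tau_j)<n_c$.

At a fixed $\tau_j$, Eq. (13) gives $P_{\rm out}\to0$ and $\langle I\rangle/N^2\to f(\tau_j)$. By Eq. (C3), every large-$N$ limit point of $\langle N_e\rangle_\infty/N$ lies between

$$
n(\tau_j)-\frac{f(\tau_j)}{(1+2\lambda)\,(n_c-n(\tau_j))}\qquad\text{and}\qquad n(\tau_j).
$$

Both bounds tend to $n_*$ as $j\to\infty$. ∎

## References

1. R. H. Dicke, Phys. Rev. **93**, 99 (1954).
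2. A. Piñeiro Orioli, J. K. Thompson, and A. M. Rey, *Emergent dark states from superradiant dynamics in multilevel atoms in a cavity*, Phys. Rev. X **12**, 011054 (2022); arXiv:2106.00019.
3. B. Sundar, D. Barberena, A. M. Rey, and A. Piñeiro Orioli, *Squeezing multilevel atoms in dark states via cavity superradiance*, Phys. Rev. Lett. **132**, 033601 (2024); arXiv:2302.10828.
4. A. Crubellier and D. Pavolini, J. Phys. B **19**, 2109 (1986).
5. J. T. Lee, S. Cardenas-Lopez, S. J. Masson, R. Trivedi, and A. Asenjo-Garcia, *Exact many-body quantum dynamics in one-dimensional baths via collective spins*, arXiv:2505.00588.
6. J. Tevelev, *Hilbert's 14th problem for $\mathbb G_a\times\mathbb G_a$*, arXiv:2612.09366.
7. A.-M. Castravet and J. Tevelev, *Hilbert's 14th problem and Cox rings*, Compos. Math. **142**, 1479 (2006); arXiv:math/0505337.
8. B. Sturmfels and Z. Xu, *Sagbi bases of Cox–Nagata rings*, J. Eur. Math. Soc. **12**, 429 (2010); arXiv:0803.0892.
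9. A. Conca, *Straightening law and powers of determinantal ideals of Hankel matrices*, Adv. Math. **138**, 263 (1998).
10. F. Benatti, F. Carollo, R. Floreanini, and H. Narnhofer, *Quantum spin chain dissipative mean-field dynamics*, arXiv:1807.08323.
11. F. Carollo and I. Lesanovsky, *Applicability of mean-field theory for time-dependent open quantum systems with infinite-range interactions*, arXiv:2403.17163.
12. W. Fulton, *Young Tableaux* (Cambridge University Press, 1997).
13. A. Schofield, *Semi-invariants of quivers*, J. London Math. Soc. **43**, 385 (1991).
14. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995), Chaps. 17–18 and App. 4.
15. E. H. Lieb, *The classical limit of quantum spin systems*, Commun. Math. Phys. **31**, 327 (1973).
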